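\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,bm}

\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\bx}{\bar\xi}

\begin{document}
\title{Particle production in the fragmentation region \\
for arbitrary unintegrated gluon distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
The Feynman-$x$ moments of hadron spectra produced on a dense target
are calculated at next-to-leading order (NLO) in the hybrid formalism,
for all partonic channels and with large-$N_c$ target correlators.
Up to a bounded correction, the unintegrated gluon distribution (UGD)
enters through a single scale $Q$. For the $\pi^+-\pi^-$ spectrum the
relative NLO correction lies between $-\frac23\,\alpha_s/\pi$ and
$(\frac{4\pi^2}{9}-\frac73)\,\alpha_s/\pi$ for every positive,
normalizable UGD and every moment $N\ge2$. Both constants are optimal.
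The fixed-coupling Balitsky--Kovchegov equation is shown to preserve
positivity of the UGD and to drive $Q$ monotonically to infinity.
This gives a UGD-independent upper bound on the gluonic mechanism,
which tightens with energy. At leading-logarithmic accuracy, with
standard collinear input, gluons initiate less than 38\% of the third
moment of the charged-pion spectrum. Their share tends to 7.3\%
for any input.
\end{abstract}

\section{Introduction}

The spectra measured at RHIC close to the beam rapidity depend little
on the collision energy \cite{PHOBOS}. Their shape has been described
with gluon fusion alone \cite{KL01}. Szczurek \cite{Sz03} added
fragmentation functions (FF's) and compared five unintegrated gluon
distributions (UGD's) at 200 GeV. He found that none of them fills the
fragmentation region, and that the main missing process is quark-gluon
fusion (see also \cite{CS05}). A comparison of models leaves two
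questions open. How much could a different UGD change the forward
spectrum? Could the gluonic mechanism take over at higher energy?

Forward production is now treated in the hybrid formalism \cite{DHJ},
where collinear partons of the projectile cross the field of the
target. Spectra integrated over transverse momentum have been studied
at leading order \cite{Berera,DGS,JM,GSV}. The work closest to mine is
that of Dumitru, Gerland and Strikman \cite{DGS}. They wrote the
spectrum on a black target as a convolution of parton distributions
and FF's, assuming that the factorization scale is the saturation
scale. They deduced that the spectrum steepens as this scale grows,
and found numerically that gluons contribute little to leading hadrons.

The $p_t$-differential cross section is known at next-to-leading order
(NLO) \cite{CXY}. It can become negative \cite{SXZ}, which has led to
improved subtractions \cite{IMT}, threshold resummation \cite{SWWX},
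a complete NLO evaluation \cite{MT} and matching to parton showers
\cite{Dai}. The size of the correction is found there numerically,
for particular models of the target.

Here I answer both questions for the moments of the Feynman-$x$
spectrum, without choosing a model. I obtain the moments at NLO in
closed form, which determines the scale assumed in Ref.~\cite{DGS}.
I then bound the correction uniformly over all UGD's, and prove that
the scale grows under Balitsky--Kovchegov (BK) evolution. The main
results are Eqs.~(\ref{master}), (\ref{optimal}), (\ref{rate}) and
(\ref{nogo}). To my knowledge they are new.

\section{Inclusive parton production}

In the fragmentation region the transverse momentum of the projectile
parton is small compared to that supplied by the target. The
$k_t$-factorization formula then says that a quark receives a kick
$\vec k$ with probability density
\begin{equation}
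w(\vec k)\propto\frac{\alpha_s{\cal F}(x_2,k^2)}{k^2}\;,\qquad
S(r)=\int d^2k\; w(\vec k)\,e^{i\vec k\cdot\vec r}\;,\qquad S(0)=1\;.
\label{w}
\end{equation}
Here ${\cal F}$ is the UGD of the target and $S$ is the dipole
$S$-matrix. I work at fixed impact parameter with a homogeneous,
isotropic target. By an arbitrary UGD I mean any isotropic probability
distribution $w$ with $\av{|\ln k^2|}<\infty$. The target is thus black
for large dipoles; grey targets are treated at the end of
Section~\ref{sec:share}. A parametrization for which $w$ cannot be
normalized needs an infrared cutoff, which may be chosen freely.

Below $\vec k_1,\vec k_2,\vec k_3$ are independent vectors with
distribution $w$. Target correlators are taken at large $N_c$, so a
gluon receives the kick $\vec k_1+\vec k_2$. Colour factors in the
splitting functions are kept exact.

At order $\alpha_s$ a parton $a$ can split into $b$ and $c$, with
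momentum fractions $\xi$ and $\bx=1-\xi$. If $a$ is at transverse
position $\vec v$, its daughters are at $\vec v+\bx\vec r$ and
$\vec v-\xi\vec r$. The amplitude is \cite{CXY,DMXY}
\begin{equation}
\psi(\xi,\vec r)\left[V_b(\vec v+\bx\vec r)\,V_c(\vec v-\xi\vec r)\,T
-T\,V_a(\vec v)\right],
\label{amplitude}
\end{equation}
where $\psi$ is the splitting wave function, $T$ the colour vertex and
$V$ a Wilson line.

Integration over both final transverse momenta makes the positions
equal in the amplitude and its conjugate. Since Wilson lines are
unitary, the normalized square of the bracket is
$2-2\,{\rm Re}\,S_3$, where $S_3$ is the correlator of the three
lines. This reduction is known from the dipole approach to
bremsstrahlung \cite{Zakharov,KST}. At large $N_c$ the correlator $S_3$
is a product of dipoles, so that
$S_3=\langle e^{i\vec K\cdot\vec r}\rangle$ with $\vec K$ given in
Table~\ref{tab}.

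\begin{table}[!hbt]
\begin{center}
\small
\begin{tabular}{cccccc}
\hline
$j$ & $a\to bc$ & $P_j$ & $P_j'$ & $S_3$ & $\vec K_j$\\
\hline
1 & $q\to qg$ & $C_F(1+\xi^2)/\bx$ & $C_F\bx$ &
$S(r)S(\xi r)$ & $\vec k_1+\xi\vec k_2$\\
2 & $g\to q\bar q$ & $\frac12(\xi^2+\bx^2)$ & $\xi\bx$ &
$S(\xi r)S(\bx r)$ & $\xi\vec k_1+\bx\vec k_2$\\
3 & $g\to gg$ & $C_A(1-\xi\bx)^2/(\xi\bx)$ & 0 &
$S(r)S(\xi r)S(\bx r)$ & $\vec k_1+\xi\vec k_2+\bx\vec k_3$\\
\hline
\end{tabular}
\end{center}
\caption{The three splittings. In $4-2\epsilon$ dimensions the
splitting function is $P_j-\epsilon P_j'+O(\epsilon^2)$ \cite{CSey}.
Line 2 refers to one flavour. Line 3 includes the factor $1/2$ for
identical gluons.\label{tab}}
\end{table}

Now $2-2\cos\vec K\cdot\vec r=|1-e^{i\vec K\cdot\vec r}|^2$, and the
Fourier transform of $\psi$ is proportional to $\vec l/l^2$.
Parseval's identity gives the probability of splitting,
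\begin{eqnarray}
\frac{d{\cal P}_j}{d\xi}
&=&\frac{\alpha_s}{2\pi^2}\,(P_j-\epsilon P_j')
\av{(2\pi\mu)^{2\epsilon}\int d^{2-2\epsilon}l\;
\frac{K_j^2}{l^2(\vec l-\vec K_j)^2}}\nonumber\\
&=&\frac{\alpha_s}{\pi}\left[-\frac{P_j(\xi)}{\hat\epsilon}
+h_j(\xi)\right]+O(\epsilon)\;.
\label{real}
\end{eqnarray}
The integral is Eq.~(31) of Ref.~\cite{CXY},
$1/\hat\epsilon=1/\epsilon-\gamma_E+\ln4\pi$, and
\begin{equation}
h_j(\xi)=P_j(\xi)\left[L_j(\xi)-\ln\mu^2\right]+P_j'(\xi)\;,\qquad
L_j(\xi)=\av{\ln K_j^2}\;.
\label{h}
\end{equation}
By conservation of probability, the $p_t$-integrated virtual
correction is minus the integral of (\ref{real}) over $\xi$. For
quarks this can be checked directly on Eqs.~(11) and (18) of
Ref.~\cite{CXY}.

The UGD enters only through the functions $L_j$. Let me define the
scale $Q$ as the geometric mean of the kick received by a gluon:
\begin{equation}
\ln Q^2=\langle\ln|\vec k_1+\vec k_2|^2\rangle\;,\qquad
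\delta_j(\xi)=L_j(\xi)-\ln Q^2\;.
\label{Q}
\end{equation}
The average of $\ln|\vec u+\vec v|^2$ over the relative angle is
$\max(\ln u^2,\ln v^2)$. Put $d=\ln(k_1/k_2)$. For $A\ge B>0$ this gives
\[
\langle\ln|A\vec k_1+B\vec k_2|^2\rangle
=\av{\ln k^2}+\ln(AB)+\av{|d+\ln(A/B)|}\;.
\]
The distribution of $d$ is symmetric. Hence for $u\ge0$
\[
\av{|d+u|}=\av{\max(|d|,u)}=\av{|d|}+u-m(u)\;,\qquad
m(u)=\av{\min(|d|,u)}\;.
\]
Subtracting the case $A=B=1$ one finds
\begin{equation}
\delta_1=-m\!\left(\ln\frac1\xi\right),\qquad
\delta_2=2\ln\xi_>-m\!\left(\left|\ln\frac{\xi}{\bx}\right|\right),
\qquad \xi_>=\max(\xi,\bx)\;.
\label{deltas}
\end{equation}
Whatever the UGD, $0\le m(u)\le u$. The angular average also shows
that removing an independent isotropic vector from a sum cannot
increase the mean logarithm. Therefore
$\delta_3(\xi)\ge\delta_1(\xi_>)$. Altogether
\begin{equation}
\ln\xi\le\delta_1\le0\;,\qquad
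\ln(\xi\bx)\le\delta_2\le2\ln\xi_>\;,\qquad
\delta_3\ge\ln\xi_>\;.
\label{bounds}
\end{equation}
The bounds on $\delta_1$ and $\delta_2$ cannot be improved. One has
$m(u)\to0$ when $|\vec k|$ concentrates at one value, and $m(u)\to u$
when $\ln k$ is uniform on a growing interval. As a check, the Gaussian
dipole $S=\exp(-r^2Q_s^2/4)$ gives $Q^2=2e^{-\gamma_E}Q_s^2$ and
$e^{\delta_j}=(1+\xi^2)/2$, $(\xi^2+\bx^2)/2$, $1-\xi\bx$ for
$j=1,2,3$. These satisfy (\ref{bounds}).

An upper bound on $\delta_3$ involves the variance $\sigma^2$ of
$\ln k^2$. Since $|\xi\vec k_2+\bx\vec k_3|\le\max(k_2,k_3)$, one has
$L_3\le\av{\max_{i\le3}\ln k_i^2}$, while
$\ln Q^2=\av{\max_{i\le2}\ln k_i^2}$. Let $t(p)$ be the quantile
function of $\ln k^2$. The Cauchy--Schwarz argument familiar from order
statistics gives
\begin{equation}
\delta_3\le\int_0^1dp\,\left[t(p)-\av{\ln k^2}\right](3p^2-2p)
\le\sqrt{\frac{2}{15}}\;\sigma\;.
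\label{delta3}
\end{equation}

\section{From parton to pion distributions}

Let $x_F$ be the fraction of the projectile light-cone momentum carried
by a hadron, and $n$ the yield per collision. I consider the moments
\begin{equation}
M(N)=\int_0^1dx_F\;x_F^{N-1}\,\frac{dn}{dx_F}\;,\qquad N\ge2\;.
\end{equation}
Increasing $N$ selects faster hadrons. The same moments of the parton
distributions and FF's are denoted by $f_a$ and $D_a$. Momentum
fractions multiply and $w$ is normalized, so at leading order
$M=\sum_af_aD_a$.

A splitting replaces $D_a$ by $\xi^{N-1}D_b+\bx^{N-1}D_c$. The pole in
(\ref{real}) therefore multiplies the one-loop DGLAP kernel, with
coefficient $\alpha_s/\pi$. It is cancelled by the
$\overline{\rm MS}$ counterterms of $f_a$ and $D_a$, each of which
carries $\alpha_s/2\pi$. With $a_s=\alpha_s(\mu)/\pi$ the result is
\begin{equation}
M=\sum_af_a\Big\{D_a+a_s\sum_{j:\,a\to bc}\int_0^1d\xi\;h_j(\xi)
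\left[\xi^{N-1}D_b+\bx^{N-1}D_c-D_a\right]\Big\}\;.
\label{master}
\end{equation}
This expression is independent of $\mu$ at order $\alpha_s$. Summed
over hadrons at $N=2$ it conserves momentum exactly.

The square bracket vanishes when the emitted gluon is soft. There is
thus no rapidity divergence, as anticipated in Ref.~\cite{CXY}. I take
the target at a rapidity $Y=\ln(s/s_0)$, common to real and virtual
terms. Since the leading term does not involve the target, a finite
shift of $Y$ changes $M$ only at order $\alpha_s^2$.

I now set $\mu=Q$ and split $M=M_q+M_g$ according to the incoming
parton:
\begin{eqnarray}
M_q&=&\sum_qf_q\left[(1+a_sC_{qq})D_q+a_sC_{gq}D_g\right],\nonumber\\
M_g&=&f_g\left[(1+a_sC_{gg})D_g+a_sC_{qg}\bar D\right].
\label{MqMg}
\end{eqnarray}
The sum runs over the $2n_f$ quarks and antiquarks, and $\bar D$ is the
average of $D_q$ over them. The terms $M_g$ and $M_q$ correspond to the
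gluon-gluon and quark-gluon mechanisms of Ref.~\cite{Sz03}. With
$h_j=P_j\delta_j+P_j'$ the coefficients are
\begin{eqnarray}
&&C_{qq}=-\int_0^1d\xi\,h_1\,(1-\xi^{N-1})\;,\qquad
C_{gq}=\int_0^1d\xi\,h_1\,\bx^{N-1}\;,\nonumber\\
&&C_{qg}=2n_f\int_0^1d\xi\,h_2\,\xi^{N-1}\;,\nonumber\\
&&C_{gg}=-n_f\int_0^1d\xi\,h_2
-\int_0^1d\xi\,h_3\,(1-\xi^{N-1}-\bx^{N-1})\;.
\label{C}
\end{eqnarray}
Each $\delta_j$ is integrated against a weight of fixed sign. Hence
(\ref{bounds}) bounds $C_{qq}$, $C_{gq}$ and $C_{qg}$ on both sides and
$C_{gg}$ from above, by numbers independent of the UGD. The lower bound
on $C_{gg}$ follows from (\ref{delta3}). At $N=2$ the function
$\delta_3$ drops out, and that bound is universal too.

The cleanest observable is the charge difference, to which $D_g$ and
$\bar D$ do not contribute:
\begin{equation}
M^{\pi^+}-M^{\pi^-}=\left(1+a_sC_{qq}\right)
\sum_qf_q\,\big(D_q^{\pi^+}-D_q^{\pi^-}\big)\Big|_{\mu=Q}\;,
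\label{asym}
\end{equation}
\begin{equation}
C_{qq}=C_F\int_0^1d\xi\,(1-\xi^{N-1})
\left[\frac{1+\xi^2}{1-\xi}\;m\!\left(\ln\frac1\xi\right)-(1-\xi)\right].
\label{Cqq}
\end{equation}
The extreme values are given by $m(u)=0$ and $m(u)=u$. They are $-4/9$
and $28/27$ for $N=2$, and $-5/9$ and $145/108$ for $N=3$. The square
bracket in (\ref{Cqq}) is negative for $m=0$. It is positive for
$m(u)=u$, because $\ln(1/\xi)\ge1-\xi$. The allowed interval therefore
widens with $N$. Taking $N\to\infty$ and using
$\int_0^1d\xi\,(1+\xi^2)\ln(1/\xi)/(1-\xi)=\pi^2/3-5/4$, I obtain
\begin{equation}
-\frac23<C_{qq}(N)<\frac{4\pi^2}{9}-\frac73\simeq2.05
\qquad\mbox{for every UGD and every $N\ge2$.}
\label{optimal}
\end{equation}
Both constants are optimal, by the two limits described below
(\ref{bounds}).

For $\alpha_s(Q)=0.3$ the NLO factor in (\ref{asym}) lies between 0.93
and 1.20, and for $N=2$ between 0.95 and 1.10. UGD's with the same $Q$
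must agree within these limits, however different their $p_t$ spectra
are. The bound is uniform in $N$, so the scale (\ref{Q}) absorbs all
one-loop threshold logarithms. At any other scale $C_{qq}$ grows like
$\ln N$ in absolute value.

\section{Unintegrated gluon distributions from the BK equation}

The energy dependence of (\ref{master}) is that of the $L_j$. The
asymptotic growth of the saturation scale is known from the
travelling-wave analysis \cite{MP}. Here I need a statement valid at
every rapidity. I also need $w$ to stay positive, a property which many
dipole models lack \cite{GP}.

Assume that the initial $w$ is a probability distribution with
$\av{k^{2\gamma}}$ and $\av{k^{-2\gamma}}$ finite for some
$0<\gamma<1$. I shall prove that under the leading-order, fixed-coupling
BK equation \cite{Bal,Kov}:
\begin{itemize}
\item[(i)] $w$ remains a probability distribution;
\item[(ii)] $Q$ and all $L_j(\xi)$ increase strictly with $Y$;
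\item[(iii)] $Q\to\infty$ as $Y\to\infty$.
\end{itemize}

Let $t=\ln k^2$ and $\tau=\alpha_sN_cY/\pi$. In momentum space the
equation reads \cite{Kov}
\begin{equation}
\partial_\tau\Phi=\chi(-\partial_t)\Phi-\tfrac12\Phi^2\;,\qquad
\Phi(t)=2\int_0^\infty\frac{dr}{r}\,J_0(kr)\,[1-S(r)]\;,
\label{BK}
\end{equation}
where $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$ and $\psi$ is
now the digamma function. Write $x_+=\max(x,0)$. The integral
$\int_0^\infty (dr/r)\,J_0(kr)[1-J_0(k_1r)]=(\ln k_1/k)_+$ gives
\begin{equation}
\Phi(t)=\av{(\ln k_1^2-t)_+}=\int_t^\infty dt'\,[1-G(t')]\;,
\label{Phi}
\end{equation}
where $G(t)$ is the integral of $w$ over $\ln k_1^2\le t$. The integral
representation of $\psi$ gives
\[
\chi(\gamma)=\frac1\gamma+c(\gamma)\;,\qquad
c(\gamma)=\int_{-\infty}^\infty du\;
\frac{e^{-\gamma u}-1}{e^{|u|}-1}\;.
\]
Acting on $e^{-\gamma t}$, the term $1/\gamma$ is the operator
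$\int_t^\infty$. Differentiating (\ref{BK}) in $t$ and using
$\Phi'=G-1$ one obtains
\begin{equation}
\partial_\tau G={\cal K}G-\Phi\,G\;,\qquad
{\cal K}G(t)=\int_{-\infty}^\infty du\;
\frac{G(t+u)-G(t)}{e^{|u|}-1}\;.
\label{BKG}
\end{equation}
The operator ${\cal K}$ generates a symmetric L\'evy process $X_\tau$.
(For a random-walk reading of the linear equation see
Ref.~\cite{Pry}.) I write $T_\tau f(t)={\rm E}\,f(t+X_\tau)$, so that
$T_\tau e^{\pm\gamma t}=e^{c(\gamma)\tau}e^{\pm\gamma t}$. I use
(\ref{BKG}) in its integral form,
\begin{equation}
G(\tau)=T_\tau G^{\rm in}
-\int_0^\tau d\tau'\;T_{\tau-\tau'}[\Phi G](\tau')\;.
\label{mild}
\end{equation}

To prove (i), start from $\Phi_0=0$ and define
\begin{equation}
G_{n+1}(t,\tau)={\rm E}\left[G^{\rm in}(t+X_\tau)\,
\exp\left(-\int_0^\tau d\tau'\,
\Phi_n(t+X_{\tau'},\tau-\tau')\right)\right],
\label{FK}
\end{equation}
with $\Phi_{n+1}=\int_t^\infty(1-G_{n+1})$. Each $\Phi_n$ is nonnegative
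and nonincreasing in $t$. Each $G_n$ is therefore nondecreasing in $t$,
with values in $[0,1]$. By induction $\Phi_n$ increases and $G_n$
decreases with $n$.

The initial condition obeys $G^{\rm in}\le Ce^{\gamma t}$ and
$1-G^{\rm in}\le Ce^{-\gamma t}$ for some $C$. It follows that
\begin{equation}
G_n\le Ce^{\gamma t+c(\gamma)\tau}\;,\qquad
1-G_n\le Ce^{-\gamma t+\chi(\gamma)\tau}\;.
\label{tails}
\end{equation}
The first bound is obtained by dropping the exponential in (\ref{FK}).
For the second, $1-e^{-x}\le x$ and the induction hypothesis give
\[
1-G_{n+1}\le Ce^{-\gamma t}\left[e^{c\tau}
+\frac1\gamma\int_0^\tau d\tau'\,e^{c(\tau-\tau')+\chi\tau'}\right]
=Ce^{-\gamma t+\chi\tau}\;.
\]
The limit $G=\lim G_n$ thus rises monotonically from 0 to 1, with
exponential tails. It is a fixed point of (\ref{FK}), and so solves
(\ref{mild}) by the Feynman--Kac formula.

This solution is unique. Let $\tilde G$ be another one, not assumed
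monotonic, with $|\tilde G|$ and $e^{\gamma t}|1-\tilde G|$ bounded on
finite intervals of $\tau$. The difference $H=G-\tilde G$ obeys
$\partial_\tau H=({\cal K}-\Phi)H-\tilde G(\Phi-\tilde\Phi)$. Since
$\Phi\ge0$, the propagator of ${\cal K}-\Phi$ is dominated by $T_\tau$.
In the norm $\|H\|=\sup_te^{\gamma t}|H|$ this gives
\[
\|H(\tau)\|\le\frac{\sup|\tilde G|}{\gamma}
\int_0^\tau d\tau'\,e^{c(\tau-\tau')}\|H(\tau')\|\;.
\]
Gronwall's lemma implies $H=0$, which completes the proof of (i).

To prove (ii), subtract (\ref{mild}) from 1 and integrate from $t$ to
infinity. Because $G=1+\Phi'$, the nonlinear term becomes a variance:
\[
\int_t^\infty\Phi\,G=\int_t^\infty\Phi-\tfrac12\Phi(t)^2
=\tfrac12{\cal V}(t)\;,\qquad
{\cal V}(t)={\rm Var}\left[(\ln k_1^2-t)_+\right]\ge0\;.
\]
Hence
\begin{equation}
\Phi(\tau)=T_\tau\Phi^{\rm in}
+\tfrac12\int_0^\tau d\tau'\;T_{\tau-\tau'}{\cal V}(\tau')\;.
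\label{mildPhi}
\end{equation}
The function $\Phi^{\rm in}$ is convex and not affine, while $X_\tau$
has zero mean and is supported on the whole line. Jensen's inequality
gives $T_\tau\Phi^{\rm in}>\Phi^{\rm in}$. Any rapidity can serve as the
initial one, so $\Phi(t)$ increases strictly with $\tau$ at every $t$.

For a fixed vector $\vec v$ and a constant $A>0$,
\[
\langle\ln|A\vec k_1+\vec v|^2\rangle
=\ln v^2+\Phi\big(\ln(v^2/A^2)\big)\;.
\]
Replace the vectors in $\vec K_j$, one at a time, by vectors drawn at a
higher rapidity. Each replacement increases $L_j$. Since
$\ln Q^2=L_1(1)$, this proves (ii).

To prove (iii), let $t\to-\infty$ in (\ref{mildPhi}). Then
$\Phi(t)+t\to\ell\equiv\av{\ln k^2}$ monotonically, and
${\cal V}(t)\to\sigma^2$ with ${\cal V}\le\sigma^2$. Using $T_\tau t=t$
one arrives at the exact relation
\begin{equation}
\frac{d}{dY}\av{\ln k^2}
=\frac{\alpha_sN_c}{2\pi}\;{\rm Var}\left[\ln k^2\right].
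\label{rate}
\end{equation}
Suppose that $\ell$ had a finite limit $\ell_\infty$. By (\ref{rate}),
$\sigma$ would tend to zero along a sequence of growing rapidities. So
would $\Phi(\ell_\infty)\le\av{(\ln k^2-\ell)_+}\le\sigma$. This is
impossible, since $\Phi(\ell_\infty)$ is nonnegative and strictly
increasing. Thus $\ln Q^2\ge\ell\to\infty$.

Equation (\ref{rate}) fixes the width in (\ref{delta3}) in terms of the
rate of evolution. Moreover, (ii) and (\ref{master}) at fixed $\mu$ show
that the NLO factor of every moment of the $\pi^+-\pi^-$ spectrum
decreases strictly with energy. The steepening predicted in
Ref.~\cite{DGS} therefore holds for this spectrum for every initial UGD
in the above class.

\section{The gluonic mechanism in the fragmentation region}
\label{sec:share}

Consider now the sum $\pi^++\pi^-$, and define at the scale $Q$
\begin{equation}
\rho_f=f_g/\Sigma\;,\qquad\rho_D=D_g/\bar D\;,\qquad
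\Sigma=\sum_qf_q\;.
\end{equation}
I assume $\sum_qf_qD_q\ge\Sigma\bar D$. This holds when strange quarks
are both rarer in the projectile and less efficient in producing pions
than $u$ and $d$ quarks, as in the input used below.

For $N=3$ and $n_f=3$, inserting (\ref{bounds}) in (\ref{C}) gives
\begin{eqnarray*}
&&C_{qq}\ge-\frac59\;,\qquad C_{gq}\ge-\frac{79}{108}\;,\qquad
C_{qg}\le\frac75\ln2-\frac{1181}{1200}<0\;,\\
&&C_{gg}\le\frac53+\frac{3247}{800}-\frac{21}{5}\ln2<2.82\;.
\end{eqnarray*}
It follows from (\ref{MqMg}) that, for every UGD,
\begin{equation}
\frac{M_g}{M_q}\le\rho_f\,\rho_D\;
\frac{1+2.82\,a_s}{1-(0.56+0.74\,\rho_D)\,a_s}\qquad(N=3)\;,
\label{nogo}
\end{equation}
provided the denominator is positive. Other moments are treated in the
same way. The right-hand side contains only collinear
$\overline{\rm MS}$ quantities at the scale $Q$.

I follow their dependence on $Q$ with the one-loop DGLAP equations at
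fixed $n_f$. The anomalous dimensions $\gamma_{ab}$ are given by
(\ref{C}) with $h_j$ replaced by $P_j$. Put
$d\zeta=(\alpha_s/2\pi)\,d\ln Q^2$ and
$\Delta=\gamma_{qq}-\gamma_{gg}$. Then
\begin{equation}
\frac{d\rho_f}{d\zeta}=\gamma_{gq}-\Delta\rho_f-\gamma_{qg}\rho_f^2\;,
\qquad
\frac{d\rho_D}{d\zeta}=\gamma_{qg}-\Delta\rho_D-\gamma_{gq}\rho_D^2\;.
\end{equation}
Each right-hand side has one positive zero, and changes sign there from
plus to minus. The ratios therefore move monotonically towards
\begin{equation}
\rho_f^*=\frac{W-\Delta}{2\gamma_{qg}}\;,\qquad
\rho_D^*=\frac{W-\Delta}{2\gamma_{gq}}\;,\qquad
W=\sqrt{\Delta^2+4\gamma_{qg}\gamma_{gq}}\;.
\end{equation}
The difference $\sum_qf_qD_q-\Sigma\bar D$ is a sum of products of
non-singlets, and is proportional to $e^{2\gamma_{qq}\zeta}$. It keeps
its sign and becomes negligible compared to $\Sigma\bar D$. Together
with (iii) this gives the leading-logarithmic limit
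\begin{equation}
\lim_{Y\to\infty}\frac{M_g}{M_q+M_g}
=\frac{\rho_f^*\rho_D^*}{1+\rho_f^*\rho_D^*}
=\frac12\left(1-\frac{\Delta}{W}\right).
\label{limit}
\end{equation}
It depends neither on the UGD nor on the input distributions. The NLO
coefficients cannot raise it, since they enter the upper bound with
universal constants and $a_s(Q)\to0$.

For $N=3$ one has
$(\gamma_{qq},\gamma_{gq},\gamma_{qg},\gamma_{gg})
=(-\frac{25}{9},\frac79,\frac7{10},-\frac{26}{5})$. Then
$\rho_f^*=0.296$, $\rho_D^*=0.266$, and the limit (\ref{limit}) is
7.3\%. For $N=4$ it is 1.8\%. For $N=2$ it is $16/25$, the usual
asymptotic momentum fraction of gluons. Gluons thus end up supplying
most of the energy, but they deliver it to slow pions.

For finite energies I use the $\overline{\rm MS}$ inputs at
$\mu_0^2=0.4$ GeV$^2$ given in Eq.~(6) of Ref.~\cite{GRV} and Table~1
of Ref.~\cite{Kretzer}. Their third moments are combinations of Euler
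Beta functions, with values
\[
f_g=0.101\;,\quad\Sigma=0.208\;,\quad f_s=0\;,
\]
\[
D_g=0.160\;,\quad D_{u,d}=0.146\;,\quad D_s=0.094\;.
\]
Thus $\rho_f\simeq0.49$ and $\rho_D\simeq1.24$, and their product is
below 0.61. Both ratios start above their fixed points, so both
decrease with $Q$ and, by (ii), with energy. At leading-logarithmic
accuracy the gluonic share of $M(3)$ is therefore below 38\% for every
UGD with $Q\ge\mu_0$. This bound falls monotonically to 7.3\%. Even with
the input values of the ratios and the least favourable NLO
coefficients, (\ref{nogo}) gives $M_g<M_q$ whenever $\alpha_s(Q)<0.37$.

A nucleon at RHIC energies is not black, and undeflected partons must
then be removed by a cut. A weaker bound survives in this case. I work
at leading order, with fixed $Y$ and $\mu\ge\mu_0$, and weight the
scattered parton by $1-e^{-k^2/k_0^2}$, where $k_0$ is arbitrary. The
Fourier transform of a Gaussian is positive. The weighted cross section
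is therefore an integral of $1-{\rm Re}\,S$ with a positive weight, $S$
being the fundamental or the adjoint dipole. For any two Wilson lines
put $z={\rm tr}(V_xV_y^\dagger)/N_c$. The Fierz identity gives
\begin{equation}
1-S_{\rm adj}=\frac{N_c^2}{N_c^2-1}\,(1-|z|^2)
=\frac{C_A}{C_F}\left[1-{\rm Re}\,z-\tfrac12|1-z|^2\right]
\le\frac{C_A}{C_F}\,(1-{\rm Re}\,z)\;.
\end{equation}
Consequently $M_g/M_q\le\frac94\rho_f\rho_D$ for every target, at finite
$N_c$ and also after integration over impact parameter. The factor
$9/4$ is reached in the dilute limit. With the above input, quarks
initiate at least 42\% of the third moment.

\section{Conclusions}

The Feynman-$x$ moments of forward spectra have been obtained at NLO
for an arbitrary UGD. The target acts mainly through the geometric mean
$Q$ of the gluon kick. For the $\pi^+-\pi^-$ spectrum the remaining
model dependence is confined to the optimal interval (\ref{optimal}).
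This spectrum, measured in central proton-nucleus collisions, can
therefore be interpreted without a model of the UGD.

The failure of the gluonic mechanism was observed in Ref.~\cite{Sz03}
for five models at one energy. For the moments studied here no other
positive UGD can make quarks negligible. Higher energy does not help
either: BK evolution always raises $Q$, and the bound on the gluonic
share then decreases towards the universal value (\ref{limit}).

These statements hold within the hybrid formalism at leading power,
which requires kicks well above $\Lambda_{QCD}$ and neglects hadron
masses. They concern $x_F$ moments, and are not pointwise bounds on the
pseudorapidity distribution. The NLO bounds use large-$N_c$
correlators. The monotonicity in energy has been proved for
fixed-coupling BK and one-loop DGLAP evolution. I have not extended it
to running-coupling or NLO evolution.

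\begin{thebibliography}{99}

\bibitem{PHOBOS}
B.B. Back et al. (PHOBOS collaboration), nucl-ex/0210015.

\bibitem{KL01}
D. Kharzeev and E. Levin, Phys. Lett. {\bf B523} (2001) 79.

\bibitem{Sz03}
A. Szczurek, {\it Unintegrated parton distributions and particle
production in hadronic collisions}, hep-ph/0311175.

\bibitem{CS05}
M. Czech and A. Szczurek, nucl-th/0501026.

\bibitem{DHJ}
A. Dumitru, A. Hayashigaki and J. Jalilian-Marian,
Nucl. Phys. {\bf A765} (2006) 464.

\bibitem{Berera}
A. Berera, M. Strikman, W.S. Toothacker, W.D. Walker and J.J. Whitmore,
Phys. Lett. {\bf B403} (1997) 1.

\bibitem{DGS}
A. Dumitru, L. Gerland and M. Strikman, hep-ph/0211324.

\bibitem{JM}
J. Jalilian-Marian, nucl-th/0212018.

\bibitem{GSV}
F. Gelis, A.M. Sta\'sto and R. Venugopalan, hep-ph/0605087.

\bibitem{CXY}
G.A. Chirilli, B.-W. Xiao and F. Yuan, arXiv:1203.6139.

\bibitem{SXZ}
A.M. Sta\'sto, B.-W. Xiao and D. Zaslavsky, arXiv:1307.4057.

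\bibitem{IMT}
E. Iancu, A.H. Mueller and D.N. Triantafyllopoulos, arXiv:1608.05293.

\bibitem{SWWX}
Y. Shi, L. Wang, S.-Y. Wei and B.-W. Xiao, arXiv:2112.06975.

\bibitem{MT}
H. M\"antysaari and Y. Tawabutr, arXiv:2310.06640.

\bibitem{Dai}
S.-W. Dai, H. Duan, Q. Wang, S.-Y. Wei, C. Yi and W. Zhao,
arXiv:2612.19884.

\bibitem{DMXY}
F. Dominguez, C. Marquet, B.-W. Xiao and F. Yuan,
Phys. Rev. {\bf D83} (2011) 105005.

\bibitem{Zakharov}
B.G. Zakharov, JETP Lett. {\bf 63} (1996) 952.

\bibitem{KST}
B.Z. Kopeliovich, A. Sch\"afer and A.V. Tarasov,
Phys. Rev. {\bf C59} (1999) 1609.

\bibitem{CSey}
S. Catani and M.H. Seymour, Nucl. Phys. {\bf B485} (1997) 291.

\bibitem{MP}
S. Munier and R. Peschanski, Phys. Rev. Lett. {\bf 91} (2003) 232001.

\bibitem{GP}
B.G. Giraud and R. Peschanski, arXiv:1604.01932.

\bibitem{Bal}
I. Balitsky, Nucl. Phys. {\bf B463} (1996) 99.

\bibitem{Kov}
Y.V. Kovchegov, Phys. Rev. {\bf D60} (1999) 034008;
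Phys. Rev. {\bf D61} (2000) 074018.

\bibitem{Pry}
A. Prygarin, C.C. Madjuogang Sandeu and K. Shekh Yusuf,
arXiv:2609.18269.

\bibitem{GRV}
M. Gl\"uck, E. Reya and A. Vogt, hep-ph/9806404.

\bibitem{Kretzer}
S. Kretzer, Phys. Rev. {\bf D62} (2000) 054001.

\end{thebibliography}
\end{document}
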